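\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\def\bR{\mathbf{R}}\def\bT{\mathbf{T}}\def\bZ{\mathbf{Z}}
\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}\def\cY{\mathcal{Y}}
\def\a{\alpha}\def\eps{\epsilon}\def\l{\lambda}\def\L{\Lambda}\def\G{\Gamma}
\def\g{\gamma}\def\de{\delta}\def\Si{\Sigma}\def\om{\omega}\def\Om{\Omega}
\def\d{\partial}\def\grad{\nabla}\def\indc{\mathbf{1}}
\def\la{\langle}\def\ra{\rangle}
\def\lla{\langle\!\langle}\def\rra{\rangle\!\rangle}
\def\sT{\mathsf{T}}\def\fm{\mathfrak{m}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newtheorem{Thm}{Theorem}[section]
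\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rate and Threshold in the Euler Limit]{Rate and Threshold in the Incompressible Euler Limit of the Boltzmann Equation with Accommodation Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann equation with Mach number $\eps$, Reynolds number $1/\nu$ and Maxwell accommodation coefficient $\a$. Bardos, Golse and Paillard derived the incompressible Euler equations from it, without a rate, for $\a=o(\eps)$ and for renormalized solutions that are assumed to conserve momentum locally. We prove three results. First, that assumption is unnecessary for the solutions given by the usual approximation scheme. Next, while the Euler flow is smooth, the scaled relative entropy at time $t\ge\nu$ is bounded by a constant times its initial value plus $\eps^2+\min\{\G t,\G^2t^{3/2}\nu^{-1/2}\}$, where $\G=\nu+\a/\eps$. We prove matching lower bounds for the terms $\eps^2$ and $\G^2t^{3/2}\nu^{-1/2}$, the latter up to times of order $\nu/\G$. Finally, for $\nu\ge\eps$, we construct smooth $\eps$-dependent domains with constant boundary area in which the Euler limit of a uniform stream holds if and only if $\a=o(\eps)$.
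\end{abstract}

\keywords{Boltzmann equation; Euler equations; Maxwell's accommodation condition; Renormalized solutions; Relative entropy; Convergence rate}
\subjclass{35Q20, 35Q31, 76P05, 82C40}

\maketitle

\section{Introduction}

The derivation of incompressible fluid models from the renormalized solutions of DiPerna and Lions \cite{DL} goes back to Bardos, Golse and Levermore \cite{BGL}. For the Euler equations, the natural tool is Yau's relative entropy method \cite{Yau}. It was adapted to the Boltzmann equation in \cite{BoGP,LM}, and carried through by Saint-Raymond \cite{SR1} in the absence of walls (see also \cite{SR2}).

Renormalized solutions with Maxwell's accommodation condition were constructed by Mischler \cite{Mi}, and their Stokes limit is established in \cite{MSR}. Bardos, Golse and Paillard \cite{BGP} obtained their Euler limit when the accommodation coefficient $\a$ is small compared with the Mach number $\eps$. Golse \cite{Go} extended this to other scattering kernels. These theorems give no rate and rely on the local conservation of momentum, which renormalized solutions are not known to satisfy. The removal of this assumption is proposed as a problem in \cite{BGP}, where the optimality of the smallness condition on the wall friction is also discussed. Rates have been obtained by asymptotic expansions, for classical solutions with smooth or analytic, specially prepared data: see \cite{HWWX} for specular reflection, \cite{JK} for diffuse reflection and \cite{JWWZ} for fixed $\a>0$.

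More is known for the Navier-Stokes equations with viscosity $\nu$ and slip coefficient $\l$, which corresponds to $\a/\eps$. For $\l$ proportional to $\nu$, the $L^2$ distance to the Euler flow is of order $\nu^{3/4}$ \cite{IS}. Larger slip coefficients are studied in \cite{WWX,Pa}.

In this paper we show that solutions of the Boltzmann equation, with no regularity beyond finite entropy, converge at the rate predicted by the laminar boundary layer. The term $\a/\eps$ given by the argument of \cite{BGP} improves to $(\a/\eps)^2\nu^{-1/2}$ when $\a\le\eps\sqrt\nu$. If $\a=O(\eps\nu)$, the scaled relative entropy has exact order $\eps^2+\nu^{3/2}$, except for degenerate flows. We also remove the momentum assumption. Finally, we show that $\a=o(\eps)$ is necessary for the limit to hold uniformly over a class of domains with bounded boundary area. We do not decide whether it is necessary in a fixed smooth domain.

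The paper is organized as follows. Section \ref{S-NS} explains the rate on the Navier-Stokes equations. Section \ref{S-B} introduces the solutions we use and estimates their stress tensor. Section \ref{S-Eul} proves the Euler limit (Theorem \ref{T-Eul}). The upper and lower bounds are Theorems \ref{T-Rate} and \ref{T-Low} in section \ref{S-Rate}. The threshold is the subject of Theorem \ref{T-Fib} in section \ref{S-Fib}.

\section{The Rate for the Navier-Stokes Equations with Slip}\lb{S-NS}

This section is only a guide and is not used in the proofs. Let $N=2$ or $3$, and let $\Om$ be a bounded domain with smooth boundary in $\bR^N$ or $\bT^N$, with outward normal $n$. We write $\Si(w)=\grad w+(\grad w)^T$, and $v_\tau$ for the tangential part of $v$. Let $u$ be a smooth solution of
\be\lb{Euler}
\d_tu+u\cdot\grad u+\grad p=0\,,\quad\Div u=0\,,\quad u\cdot n|_{\d\Om}=0\,,\quad u|_{t=0}=u^{in}\,.
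\ee
Let $u_\nu$ be a smooth Navier-Stokes flow with the same initial data, tangent to $\d\Om$ and satisfying $\nu(\Si(u_\nu)n)_\tau+\l u_\nu=0$ there. For $z=u_\nu-u$, one has
$$
\frac d{dt}\int_\Om\tfrac12|z|^2+\frac\nu2\int_\Om|\Si(z)|^2+\l\int_{\d\Om}|z|^2
=\int_\Om(\nu\Delta u-z\cdot\grad u)\cdot z-\int_{\d\Om}(\nu\Si(u)n+\l u)\cdot z\,.
$$
Let $Y$ be the sum of the maximal energy of $z$ and of its dissipation on $[0,t]$. Apply the trace and Korn inequalities in the form
$$
\|z\|_{L^1(\d\Om)}\le C\big(\ell^{-1/2}\|z\|_{L^2}+\ell^{1/2}\|\Si(z)\|_{L^2}\big)\,,\qquad\ell=\sqrt{\nu t}\,.
$$
This gives $Y\le C(\nu+\l)t\sqrt{Y/\ell}$, that is, $Y\le C(\nu+\l)^2t^{3/2}\nu^{-1/2}$.

A kinetic version needs three ingredients: the dissipation of the \emph{difference} between the two flows, a trace inequality, and the exact dissipation at the wall. The Darrozes-Guiraud information used in \cite{BGP} accounts for only half of the latter when $\a$ is small.

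\section{The Boltzmann Equation with Accommodation}\lb{S-B}

\subsection{Structure of the equation}

With $M(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$, we consider
\be\lb{Boltz}
\sT F:=\eps\d_tF+v\cdot\grad_xF=\frac1{\eps\nu}\cB(F,F)\,,\qquad F|_{t=0}=F^{in}\,,
\ee
together with the condition, for $x\in\d\Om$ and $v\cdot n<0$,
\be\lb{Accom}
F(v)=(1-\a)F(\cR v)+\a\L M(v)\,,\qquad\L=\sqrt{2\pi}\int F\,(v\cdot n)_+dv\,.
\ee
Here $\cR v=v-2(v\cdot n)n$ and
$$
\cB(F,F)=\iint(F'F'_*-FF_*)\,b(v-v_*,\om)\,dv_*d\om\,,
$$
with the usual notation for the velocities $v'=v-((v-v_*)\cdot\om)\om$ and $v'_*=v+v_*-v'$. The scaling of \cite{BGP} is $\nu=\eps^q$ with $q>0$. We set
$$
\l=\a/\eps\,,\qquad\G=\nu+\l\,,\qquad\rho=\int Fdv\,,\qquad u_\eps=\frac1\eps\int vFdv\,.
$$

Let $\la\phi\ra=\int\phi Mdv$ and $\lla\Phi\rra=\iiint\Phi\,bMM_*dvdv_*d\om$. Both associated $L^2$ norms are denoted by $\|\cdot\|$, and $\|\Phi\|_\Om^2=\int_\Om\|\Phi\|^2dx$. With $\de\phi=\phi'+\phi'_*-\phi-\phi_*$, the linearized operator $\cL\phi=-\iint\de\phi\,bM_*dv_*d\om$ satisfies $\la\psi\cL\phi\ra=\frac14\lla\de\psi\,\de\phi\rra$. Let $\Pi$ be the orthogonal projection on its nullspace, which is spanned by $1,v,|v|^2$. Let $A=v\otimes v-\frac1N|v|^2I$.

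A function of $v$ is \emph{slowly growing} if it is $O(e^{s|v|^2})$ for every $s>0$. We make two assumptions on the kernel.

\smallskip\noindent
(H1) The kernel $b(z,\om)$ depends only on $|z|$ and $|z\cdot\om|$, satisfies $0<b\le C(1+|z|)$ a.e., and
$$
\|\phi-\Pi\phi\|^2\le C\iiint(\de\phi)^2(b\wedge1)MM_*dvdv_*d\om\,.
$$

\noindent
(H2) The tensor $\hat A\perp\ker\cL$ with $\cL\hat A=A$ is locally Lipschitz, and $\hat A$, $\grad\hat A$ are slowly growing.

\smallskip
Hard spheres and Grad's cutoff hard potentials satisfy both. For (H1), see \cite{Grad,BM}. For (H2), use the Grad-Caflisch estimate \cite{Caf,JLT}, according to which $\cL^{-1}$ preserves slow growth. Apply it to $A$, and then, through difference quotients, to $\cL\d_i\hat A=\d_iA-\iint v_{*i}\,\de\hat A\,bM_*dv_*d\om$.

By isotropy, $\la\hat A\,(A:\grad w)\ra=\mu\Si(w)$ whenever $\Div w=0$, where $\mu=\frac{\la\hat A:A\ra}{(N-1)(N+2)}$.

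\subsection{Admissible solutions}

Let $\eta(z)=z\ln z-z+1$ and $H(F|F_0)=\iint\eta(F/F_0)F_0\,dvdx$. A \emph{cutoff} is a function $\chi(t,x,v,v_*,\om)\in[0,1]$ that is invariant under the exchanges $v\leftrightarrow v_*$ and $(v,v_*)\leftrightarrow(v',v'_*)$. A \emph{regular solution} with cutoff $\chi$ is a solution of (\ref{Boltz})-(\ref{Accom}), with $b$ replaced by $\chi b$, such that $\ln(F/M)$ is bounded on bounded time intervals. Such solutions have bounded traces and obey the chain rule, Green's formula and the local conservation laws.

\begin{Def}
Let $H(F^{in}|M)<\infty$. A function $F$ is an admissible solution if there are regular solutions $F^k$, with cutoffs $\chi_k$, such that $F^k(t)\rightharpoonup F(t)$ weakly in $L^1$ for each $t\ge0$, $H(F^k(0)|M)\to H(F^{in}|M)$, $F(0)=F^{in}$, and
\be\lb{CutErr}
\Big(\iiint(1-\chi_k)F^kF^k_*\,b\,dvdv_*d\om\Big)^{1/2}\to0\quad\hbox{ in }L^1_{loc}(\bR_+;L^1(\Om))\,.
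\ee
\end{Def}

These are the solutions that the existence theory provides. Truncate $F^{in}$ between $M/k$ and $kM$, and take
$$
\chi_k=\Big(1+\frac1k\int F^kdv\Big)^{-1}\indc_{|v|^2+|v_*|^2\le k}\,\indc_{|v-v'|\ge1/k}\,\indc_{|v-v'_*|\ge1/k}\,.
$$
The truncated collision integral is Lipschitz in $L^1$ and grows at most linearly in $L^\infty$, so that $F^k$ exists globally and is regular. By the compactness theorems of \cite{DL,Mi} (and \cite{Ham} for $\a=0$), a subsequence converges, weakly in $L^1$ at each time, to a renormalized solution of (\ref{Boltz})-(\ref{Accom}).

Condition (\ref{CutErr}) follows from the entropy bound. Indeed, its left side is at most $C\int(1+|v|)F^kdv$, which is equi-integrable in $(t,x)$. It also tends to $0$ uniformly on the sets where $\la\eta(F^k/M)\ra$ is bounded. No conservation of momentum is required of the limit $F$.

\smallskip
\noindent\textbf{Convention.} We compute with $F^k$ and drop the index. Inequalities hold up to errors that vanish as $k\to\infty$ with $\eps,\nu,\a$ fixed. These errors come only from the initial data and from (\ref{CutErr}). Upper bounds on relative entropies pass to $F$ by lower semicontinuity. Lower bounds will be deduced from moments of $F^k$.

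\subsection{Control of the stress tensor}

The next lemma is a pointwise and quantitative counterpart of the flux estimate of \cite{SR1}. The square root renormalization and statement (b) are taken from \cite{GSR}.

\begin{Lem}\lb{L-Stress}
Let $G=G(v)\ge0$ with $h=\la\eta(G)\ra<\infty$. Set $\g=\sqrt G-1$ and $S=\sqrt{G'G'_*}-\sqrt{GG_*}$. Then $\|\g\|^2\le h$, and the following hold with $C=C(b)$.

\noindent
(a) $\la(1+|v|^2)\g^2\ra\le\la(1+|v|^2)|G-1|\ra\le C(h+\sqrt h)$.

\noindent
(b) $\|\g-\Pi\g\|\le C(\|S\|+h)$.

\noindent
(c) $|\la AG\ra-\frac12\lla\de\hat A\,S\rra|\le C(h+(1\wedge h^{1/4})\|S\|)$.

\noindent
(d) $D:\la AG\ra\le3h+C\|S\|$ for each symmetric traceless matrix $D\le I$.
\end{Lem}

\begin{proof}
The first claim is $\eta(z)\ge(\sqrt z-1)^2$. Let $\cT=\{G>e^{1+2|v|^2/5}\}$. Then
\be\lb{Tail}
|v|^2\g^2\le|v|^2G\le\tfrac52\eta(G)\ \hbox{ on }\cT\,,\qquad\big\||v|^2\g\indc_{\cT^c}\big\|\le C(1\wedge h^{1/4})\,.
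\ee
The second bound follows from $\la|v|^8\g^2\indc_{\cT^c}\ra\le C$ and the Cauchy-Schwarz inequality. Since $G-1=2\g+\g^2$, we obtain (a).

Next, $\de\g=S-(\g'\g'_*-\g\g_*)$. With (H1) this gives (b). It also gives
\be\lb{Lin}
2\la A\g\ra=\tfrac12\lla\de\hat A\,S\rra-\tfrac12\lla\de\hat A\,(\g'\g'_*-\g\g_*)\rra\,.
\ee
By (H2), the last term is a continuous quadratic form on $L^2(Mdv)$, hence $O(h)$. In $\la A\g^2\ra$, the set $\cT$ contributes $O(h)$. On $\cT^c$ write $\g^2=\g\Pi\g+\g(\g-\Pi\g)$, and use (b) and (\ref{Tail}). This proves (c).

If (d) fails, there are $D_m\to D$ and $G_m$ with $D_m:\la AG_m\ra>3h_m+m\|S_m\|$. By (c), $\|S_m\|=o(h_m)$. By (\ref{Tail}),
\be\lb{Point}
(D_m:A)\,G_m\le\tfrac52\eta(G_m)+|v|^2e^{1+2|v|^2/5}\,.
\ee
Hence $h_m$ is bounded, and we may assume that it converges.

Suppose its limit is positive. Along a subsequence, $G_m\rightharpoonup G$ and $G_m\otimes G_m\rightharpoonup G\otimes G$ weakly in $L^1$. Since $\|S\|^2$ is a convex function of $G\otimes G$, we have $G'G'_*=GG_*$ a.e. Thus $MG$ is zero or a Maxwellian, and in both cases $D:\la AG\ra\le2\la\eta(G)\ra$. Use lower semicontinuity for bounded $v$ and (\ref{Point}) for large $v$. This yields $\limsup(D_m:\la AG_m\ra-\frac52h_m)\le0$, a contradiction.

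Suppose $h_m\to0$. By (b), along a subsequence, $\g_m/\sqrt{h_m}\to f\in\ker\cL$ in $L^2(Mdv)$ and a.e. Since $f'f'_*-ff_*=-\frac12\de(f^2)$, formula (\ref{Lin}) gives $2\la A\g_m\ra/h_m\to\la Af^2\ra$. The splitting used for (c) gives $\la A\g_m^2\indc_{\cT_m^c}\ra/h_m\to\la Af^2\ra$. Moreover
$$
D:\la Af^2\ra=2D:\la vf\ra^{\otimes2}\le2\|f\|^2\,.
$$
By Fatou's lemma, $\liminf\la\eta(G_m)\indc_{\cT_m^c}\ra/h_m\ge2\|f\|^2$. With (\ref{Tail}), we conclude that
$$
\limsup D_m:\la AG_m\ra/h_m\le4\|f\|^2+\tfrac52(1-2\|f\|^2)\le\tfrac52\,,
$$
again a contradiction.
\end{proof}

\section{From the Boltzmann Equation to the Incompressible Euler Equations}\lb{S-Eul}

\subsection{The Euler limit}

Let $\cH(\Om)$ be the space of divergence-free $L^2$ fields tangent to $\d\Om$. A \emph{test field} is a field $w\in C^1([0,T]\times\overline\Om)$ with $w(t)\in\cH(\Om)$. We set
$$
E(w)=\d_tw+w\cdot\grad w\,,\qquad\kappa_w(t)=2\sup_{x\in\Om,\,|e|=1}\big(-\Si(w):e\otimes e\big)\,.
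$$
Following \cite{Li,BGP}, a dissipative solution of (\ref{Euler}) is a weakly continuous map $u:\bR_+\to\cH(\Om)$ with $u(0)=u^{in}$ such that, for every test field,
\be\lb{Diss}
\tfrac12\|u-w\|_{L^2}^2(t)\le\tfrac12e^{\int_0^t\kappa_w}\|u^{in}-w(0)\|_{L^2}^2+\int_0^te^{\int_s^t\kappa_w}\int_\Om E(w)\cdot(w-u)\,dxds\,.
\ee
We write $M_w(v)=M(v-\eps w)$ and
$$
\cE_w(t)=\eps^{-2}H(F(t)|M_w(t))\,.
$$
The index $w$ is omitted when the field is clear from the context. Let $\xi\in C^1(\overline\Om)$ be any extension of $n$.

\begin{Thm}\lb{T-Eul}
Let $F$ be an admissible solution of (\ref{Boltz})-(\ref{Accom}).

\noindent
(a) Let $\eps\to0$ with $\nu\to0$ and $\a=o(\eps)$. Assume that $u_\eps(0)\rightharpoonup u^{in}\in\cH(\Om)$ weakly in $L^1$ and that $\eps^{-2}H(F^{in}|M)\to\frac12\|u^{in}\|_{L^2}^2$. Then $u_\eps$ is weakly relatively compact in $L^1((0,T)\times\Om)$ for each $T$, and its limit points are dissipative solutions of (\ref{Euler}).

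\noindent
(b) Let $(u,p)\in C^1([0,T]\times\overline\Om)$ solve (\ref{Euler}). If $\eps\le\eps_0$, $\nu\le1$, $\a\le\eps$ and $\cE_u(0)\le1$, then
$$
\cE_u(t)\le C\big(\cE_u(0)+\eps^2+\G t\big)\,,\qquad0\le t\le T\,.
$$
Here $\eps_0$ and $C$ depend only on $b$, $T$, the $C^1$ norm of $(u,p)$ and a bound for
\be\lb{Geom}
|\Om|+\|\xi\|_{L^\infty}+\|\grad\xi\|_{L^1}+\eps^2\|\grad\xi\|_{L^\infty}\,.
\ee
\end{Thm}

For bounded $u^{in}$, the assumption on the data in (a) amounts to $\eps^{-2}H(F^{in}|M_{u^{in}})\to0$, which is the assumption of \cite{BGP}. In (b), Lemma \ref{L-Stress}(a) gives $\|u_\eps-u\|_{L^1}\le C\sqrt{\cE_u}$.

\subsection{The relative entropy identity}

Given a test field $w$, let $c=v-\eps w$ and $G=F/M_w$. From now on the brackets, $\Pi$, $A$ and $\hat A$ are taken in the variable $c$. By Galilean invariance, Lemma \ref{L-Stress} applies to $G$ at each $(t,x)$. We keep the notation $h,\g,S$ of that lemma, so that $\cE=\eps^{-2}\int_\Om h$. We also set
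$$
j=\frac{\la cG\ra}\eps=u_\eps-\rho w\,,\qquad Q=\frac{2\chi S}{\eps^2\nu}\,,\qquad W=\frac{\la\eta(G)\,v\cdot n\ra}{\eps^3}\ \hbox{ on }\d\Om\,.
$$
The scaled entropy production is
\be\lb{Prod}
\cD=\frac1{4\eps^4\nu}\int_\Om\Big\la\!\!\Big\la\chi\,(G'G'_*-GG_*)\ln\frac{G'G'_*}{GG_*}\Big\ra\!\!\Big\ra\ge\frac1{\eps^4\nu}\int_\Om\lla\chi S^2\rra\ge\frac\nu4\|Q\|_\Om^2\,.
\ee
By (\ref{CutErr}), we may replace $S$ with $\chi S$ in Lemma \ref{L-Stress}. In particular
\be\lb{Stress}
\Big|\eps^{-2}\la AG\ra-\frac\nu4\lla\de\hat A\,Q\rra\Big|\le C\big(\eps^{-2}h+\nu(1\wedge h^{1/4})\|Q\|\big)\,.
\ee

One has $\sT\ln M_w=\eps A:\grad w+\eps^2c\cdot E(w)$. Multiplying (\ref{Boltz}) by $\ln G$ and integrating therefore gives
\be\lb{RelEnt}
\cE(t)+\int_0^t\cD+\int_0^t\!\!\int_{\d\Om}W=\cE(0)-\int_0^t\!\!\int_\Om\big(\eps^{-2}\grad w:\la AG\ra+E(w)\cdot j\big)\,.
\ee
Denote by $W_0$ the value of $W$ for $w=0$. By convexity of $\eta$ (the Darrozes-Guiraud inequality),
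\be\lb{DG}
W_0\ge\frac\l{\eps^2}\int\big(\sqrt F-\sqrt{\L M}\big)^2(v\cdot n)_+dv\ge0\,.
\ee
We also have
\be\lb{Shift}
\cE_w=\cE_0-\int_\Om w\cdot u_\eps+\tfrac12\int_\Om\rho|w|^2\,.
\ee
Under either assumption of Theorem \ref{T-Eul}, these relations and Lemma \ref{L-Stress}(a) give
\be\lb{Apriori}
\cE_0+\cE_w+\int_0^T\cD\le C\,,\qquad\|\rho-1\|_{L^1}+\eps\|j\|_{L^1}\le C\eps\sqrt{\cE_w}\,.
\ee
Finally, Young's inequality $yz\le\eta(z)+e^y-1$ shows that, for bounded fields $\varphi$,
\be\lb{Young}
\int_\Om\varphi\cdot j\le\cE+\eps^{-2}\int_\Om\big(e^{\eps^2|\varphi|^2/2}-1\big)\,.
\ee

\subsection{Control of the boundary term}

Assume that $\a\le\eps\le\eps_0$. At a point of $\d\Om$, let $d\varpi=\sqrt{2\pi}M_w(v\cdot n)_-dv$, a probability measure on the incoming velocities. Set
$$
r=\frac G\L\,,\quad r_0=\frac M{M_w}\,,\quad I=\int\eta(r)d\varpi\,,\quad X=\int(r-r_0)\ln r\,d\varpi\,,\quad\cN=\int F\,(v\cdot n)^2dv\,.
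$$
Both $r$ and $r_0$ have $\varpi$-mean $1$. We also set
$$
\bar\l=\frac\l{\sqrt{2\pi}(1-\a)}\,,\qquad\cI=\frac{\bar\l}{\eps^2}\int_{\d\Om}\L I\,,\qquad\cV=\{v\cdot n\le-1,\ |v|\le2\}\,.
$$
Bounds on the mass flux similar to the one below appear in \cite{MSR,BGP}.

\begin{Lem}\lb{L-Wall}
One has
\be\lb{Wall}
W\ge\bar\l\eps^{-2}\L X\,,\qquad X\ge I-\tfrac12\eps^2|w|^2\,,\qquad\L\le C(\cN+\L I)\,.
\ee
Moreover $\int_0^t\!\int_{\d\Om}\cN\le C(t+\eps^2)$, where $C$ depends on $\Om$ only through (\ref{Geom}). In a fixed domain,
\be\lb{Normal}
\Big|\int_0^t\!\!\int_{\d\Om}(\cN-1)\Big|\le C(\eps t+\eps^2)\,.
\ee
\end{Lem}

\begin{proof}
Since $w$ is tangent, $M_w$ is invariant under $\cR$. For incoming $v$, condition (\ref{Accom}) therefore reads
\be\lb{Jump}
G\circ\cR-G=\frac{\a\L}{1-\a}(r-r_0)\,.
\ee
By convexity,
$$
\sqrt{2\pi}\,\eps^3W=\int\big(\eta(G\circ\cR)-\eta(G)\big)d\varpi\ge\int(G\circ\cR-G)\ln G\,d\varpi\,.
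$$
We may replace $\ln G$ with $\ln r$, since $r-r_0$ has mean zero. This is the first inequality. The second follows from
\be\lb{Conv}
(r-r_0)\ln r\ge\eta(r)-\eta(r_0)
\ee
and $\int\eta(r_0)d\varpi=\frac12\eps^2|w|^2$. For the third, if $I$ is below a small constant $I_0$, then $\int_\cV r\,d\varpi\ge\frac12\varpi(\cV)$, so that $\L\le C\cN$. Otherwise $\L\le\L I/I_0$.

Multiplying (\ref{Boltz}) by $v\cdot\xi$ and using $\int_\Om\Div\xi=|\d\Om|$, we get
$$
\int_0^t\!\!\int_{\d\Om}(\cN-1)=\int_0^t\!\!\int_\Om\grad\xi:\int v\otimes v\,(F-M)dv-\eps^2\Big[\int_\Om\xi\cdot u_\eps\Big]_0^t\,.
$$
Both remaining claims follow from (\ref{Apriori}) and Lemma \ref{L-Stress}(a) with $w=0$. For the first one, use $\sqrt h\le1+h$.
\end{proof}

\subsection{Convergence}

By (\ref{Wall}), $W\ge\frac12\bar\l\eps^{-2}\L I-C\l\cN$ for small $\eps$. By Lemma \ref{L-Stress}(d) and (\ref{Prod}),
$$
-\eps^{-2}\int_\Om\grad w:\la AG\ra\le\kappa_w\cE+C\nu\|Q\|_\Om\le\kappa_w\cE+\tfrac12\cD+C\nu\,.
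$$
Hence (\ref{RelEnt}) becomes
\be\lb{First}
\cE(t)+\tfrac12\int_0^t(\cD+\cI)\le\cE(0)+\int_0^t\kappa_w\cE-\int_0^t\!\!\int_\Om E(w)\cdot j+C(\eps^2+\G t)\,.
\ee

\begin{proof}[Proof of Theorem \ref{T-Eul}]
For (b), take $w=u$. Since $\d_t\rho+\Div u_\eps=0$ and $u_\eps\cdot n=0$,
\be\lb{Press}
-\int_0^t\!\!\int_\Om E(u)\cdot j=\Big[\int_\Om(\rho-1)p\Big]_0^t-\int_0^t\!\!\int_\Om(\rho-1)(\d_tp+u\cdot\grad p)\,.
\ee
By (\ref{Apriori}), this is at most $C\eps\sup_{[0,t]}\sqrt\cE$. Gronwall's lemma gives
\be\lb{FirstRate}
\sup_{[0,t]}\cE+\int_0^t(\cD+\cI)\le C\big(\cE(0)+\eps^2+\G t\big)\,.
\ee

For (a), take first $w=0$ and write $u_\eps=2\eps^{-1}\la v\g\ra+\eps^{-1}\la v\g^2\ra$. The first term is bounded in $L^\infty_tL^2_x$. The second is $O(\eps^{1/2})$ in $L^\infty_tL^1_x$, because $\la|v|\g^2\ra\le C(h+h^{3/4})$. This proves the compactness. By the continuity equation, each limit point $u$ belongs to $L^\infty(\bR_+;\cH(\Om))$.

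For divergence-free $\varphi\in C_c^\infty(\Om)$, the time derivative of $\int u_\eps\cdot\varphi$ is $\eps^{-2}\int\grad\varphi:\la AG\ra$. By (\ref{Stress}), it is at most $C(1+\sqrt\cD)$ in absolute value. Thus $\int u_\eps\cdot\varphi$ converges locally uniformly in time, $u$ is weakly continuous, and $u(0)=u^{in}$.

Now let $w$ be any test field. By (\ref{Young}) and the density of such $\varphi$ in $\cH(\Om)$, we have $\frac12\|u-w\|_{L^2}^2(t)\le\liminf\cE_w(t)$. By (\ref{Shift}), $\cE_w(0)\to\frac12\|u^{in}-w(0)\|^2_{L^2}$. Apply Gronwall's lemma to (\ref{First}), then let $k\to\infty$ and $\eps\to0$. Since $j\rightharpoonup u-w$, we obtain (\ref{Diss}).
\end{proof}

\section{The Rate of Convergence}\lb{S-Rate}

\subsection{Upper and lower bounds}

In this section $\Om$ is fixed, and $(u,p)$ solves (\ref{Euler}) with $u\in C^2([0,T]\times\overline\Om)$ and $p\in C^1([0,T]\times\overline\Om)$. We take $w=u$ and set
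$$
Y_*(t)=\G^2t^{3/2}\nu^{-1/2}\,.
$$

\begin{Thm}\lb{T-Rate}
There are $\eps_0$ and $C$, depending only on $b,\Om,T,u,p$, with the following property. If $\eps\le\eps_0$, $\nu\le1$, $\a\le\eps$ and $\cE(0)\le1$, then every admissible solution satisfies
$$
\sup_{[0,t]}\cE\le C\big(\cE(0)+\eps^2+\min\{\G t,Y_*(t)\}\big)\,,\qquad\nu\le t\le T\,.
$$
\end{Thm}

\begin{Thm}\lb{T-Low}
Consider admissible solutions with $\eps\to0$, $\nu\to0$, $\a=o(\eps)$ and $\cE(0)\to0$.

\noindent
(a) Assume that $\l/\G\to\vartheta\in[0,1]$ and that
\be\lb{Nondeg}
\frac\vartheta{\sqrt{2\pi}}\,u^{in}+(1-\vartheta)\mu\,(\Si(u^{in})n)_\tau\not\equiv0\quad\hbox{ on }\d\Om\,.
\ee
There is $t_0>0$ such that, if $\nu\le t_\eps\le t_0\nu/\G$ and $\cE(0)+\eps^2=O(Y_*(t_\eps))$, then
$$
\liminf_{\eps\to0}\ \frac1{Y_*(t_\eps)}\sup_{[0,t_\eps]}\cE>0\,.
$$

\noindent
(b) If $\grad p\not\equiv0$, then $\liminf\eps^{-2}\sup_{[0,T]}\cE>0$.
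\end{Thm}

Condition (\ref{Nondeg}) says that $u^{in}$ violates the slip law derived formally in \cite{BGP}. If $\nu=\eps^q$ with $q\le4/3$ and $\cE(0)=0$, then (a) applies with $t_\eps=t_0\nu/\G$ in the whole range $\a=o(\eps)$. When $\vartheta<1$, this time does not tend to $0$, and the two theorems give the following statement for every $q>0$.

\begin{Cor}
Assume that $F^{in}=M_{u^{in}}$, $\nu\to0$, $\l/\G\to\vartheta<1$, $\grad p\not\equiv0$ and that (\ref{Nondeg}) holds. Then $\sup_{[0,T]}\cE$ lies between two positive multiples of $\eps^2+\nu^{3/2}$ for small $\eps$.
\end{Cor}

\subsection{The renormalized equation}

Fix $t\in[\nu,T]$ and set
$$
\ell=\sqrt{\nu t}\,,\qquad a=\G t/\ell\,,\qquad Y_*=Y_*(t)=a\G t=a^2\ell\,.
$$
Note that $\ell\le t$. By (\ref{FirstRate}), we may assume that $a\le1$. As in \cite{GLSR}, we modulate the entropy production by its Chapman-Enskog value:
$$
\phi_0=\hat A:\grad u\,,\qquad\tilde Q=Q+\de\phi_0\,.
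$$
Let
$$
Y_1=\cE(0)+\eps^2+Y_*\,,\qquad Y=Y_1+\sup_{[0,t]}\cE+\int_0^t\Big(\frac\nu4\|\tilde Q\|_\Om^2+\cI\Big)\,,\qquad\cY=Y_1^{1/4}Y^{3/4}\,.
$$
By (\ref{FirstRate}), $Y\le C$. Our goal is $Y\le C\cY$, which implies $Y\le CY_1$.

We have $\eps+\G t\le C\sqrt{Y_1}$ and $\G^2t\le Y_*$. Therefore
\be\lb{Small}
Y_1+\eps\G t+\G^2t+\big(\eps+\G t+\G t\ell^{-1/2}\big)\sqrt Y\le C\cY\,.
\ee
By the Cauchy-Schwarz inequality,
\be\lb{QZ}
\int_0^t\|\tilde Q\|_\Om\le\frac{2t\sqrt Y}\ell\,,\qquad Z:=\int_0^t\!\!\int_\Om(h^{1/4}+h^{1/2})\|Q\|\le C\eps^{1/2}Y^{1/4}t\Big(1+\frac{\sqrt Y}\ell\Big)\,.
\ee
Since $a\le1$, this gives $\G Z\le C\cY$.

The letter $\fm$ stands for any slowly growing weight. Let $K=(40|\ln\eps|)^{1/2}$. Then $\fm\le C/\eps$ for $|v|\le K$, and $\la\fm\indc_{|v|>K-2}\ra\le C\eps^2$. Define
$$
g=\frac{\beta(G)}\eps\,,\qquad\beta(z)=2\,\frac{z-1}{z+1}\,.
$$
The map $z\mapsto\beta(z^2)$ is Lipschitz, so that $\la\fm|g|\ra\le C\sqrt h/\eps$. Since $G'G'_*-GG_*=S^2+2S\sqrt{GG_*}$, equation (\ref{Boltz}) gives
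\be\lb{Renorm}
\sT g=\beta'(G)\iint\Big(\sqrt{GG_*}\,Q+\frac{\chi S^2}{\eps^2\nu}\Big)bM_{u*}dv_*d\om-G\beta'(G)\big(A:\grad u+\eps c\cdot E(u)\big)\,.
\ee

\begin{Lem}\lb{L-Rem}
One has $\sT g=\iint\tilde Q\,bM_{u*}dv_*d\om+R$, with $\G\int_0^t\!\int_\Om\la\fm\indc_{|v|\le K}|R|\ra\le C\cY$.
\end{Lem}

\begin{proof}
Since $\cL\phi_0=A:\grad u$,
$$
R=\iint\Big((\beta'(G)\sqrt{GG_*}-1)Q+\beta'(G)\frac{\chi S^2}{\eps^2\nu}\Big)bM_{u*}dv_*d\om+(1-G\beta'(G))A:\grad u-\eps G\beta'(G)c\cdot E(u)\,.
$$
We have
$$
|\beta'(G)\sqrt{GG_*}-1|\le C(1\wedge|\g|)+C|\g_*|\,,\qquad|1-G\beta'(G)|\le C|\g|\,.
$$
By Lemma \ref{L-Stress}(a), the term containing $Q$ contributes at most $CZ$ to the integral. By (\ref{Prod}) and (\ref{FirstRate}), the term containing $S^2$ contributes at most $C\eps\int_0^t\cD\le C\eps(Y_1+t)$. The last two terms contribute at most $C\eps t$. Conclude with (\ref{Small}).
\end{proof}

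We shall use Green's formula for $f=g$ or $f=|g|$, and $s\le t$:
\be\lb{Green}
\int_0^s\!\!\int_{\d\Om}\la\phi f\,v\cdot n\ra=\int_0^s\!\!\int_\Om\big\la\phi\,\sT f+f(\sT\phi+\phi\,\sT\ln M_u)\big\ra-\eps\Big[\int_\Om\la\phi f\ra\Big]_0^s\,.
\ee

\subsection{Control of the trace}

Fix a radial, slowly growing weight $\fm_0$ with
$$
\fm_0(v)\ge(1+|v|)\Big(1+\sup_{|y|\le|v|+1}|\grad\hat A(y)|\Big)\,.
$$
On $\d\Om$, set
$$
\theta=\Big\la\fm_0\indc_{|v|\le K}\,|g|\,|v\cdot n|\Big(1\wedge\frac{|v\cdot n|}\ell\Big)\Big\ra\,.
$$

\begin{Lem}\lb{L-Trace}
One has $\G\int_0^t\!\int_{\d\Om}(\theta+(\cN-1)_+)\le C\cY$.
\end{Lem}

\begin{proof}
Let $d(x)=\Dist(x,\d\Om)$ and $\psi(y)=\max(-1,\min(1,y))$. Apply (\ref{Green}) to $f=|g|$ and
$$
\phi=\fm_0\indc_{|v|\le K}\,(1-d/\ell)_+\,\psi(v\cdot\xi/\ell)\,.
$$
The left side is $\int_0^t\!\int_{\d\Om}\theta$. The function $\phi$ is supported in a layer of volume at most $C\ell$, and $|\sT\phi|\le\fm/\ell$. The terms containing $|g|$ are therefore at most $Ct\sqrt{Y/\ell}+C\eps\sqrt Y$. By (\ref{QZ}), the contribution of $\tilde Q$ is at most $C\sqrt\ell\int_0^t\|\tilde Q\|_\Om\le Ct\sqrt{Y/\ell}$. Lemma \ref{L-Rem} and (\ref{Small}) give the bound on $\theta$.

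Next, $(1-G)_+\le\eps|g|$, so that $(\cN-1)_-\le C\eps(\theta+1)$. Together with (\ref{Normal}), this bounds $(\cN-1)_+$.
\end{proof}

\subsection{The boundary term revisited}

\begin{Lem}\lb{L-Wall2}
At each point of $(0,t)\times\d\Om$,
\begin{align}
|\L-1|&\le C\big(\eps\theta+(\cN-1)_++\L I+\sqrt{\L I}\big)\,,\lb{Flux}\\
\eps^{-2}\L X&\ge\tfrac14\eps^{-2}\L I-C\big(\theta+(\cN-1)_++\ell^2+\eps\big)\,.\lb{Wall2}
\end{align}
\end{Lem}

\begin{proof}
Integrate $|\beta(\L)|\le\eps|g|+C\sqrt\L\,|\sqrt r-1|$ over $\cV$. This gives $|\beta(\L)|\le C(\eps\theta+\sqrt{\L I})$, which proves (\ref{Flux}) when $\L$ is bounded. When $\L$ is large, (\ref{Flux}) follows from the last inequality in (\ref{Wall}).

If $|\ln\L|>1$, then $1+\L\le C|\L-1|$. Hence (\ref{Flux}) implies $\L\le C(\eps\theta+(\cN-1)_++\L I)$. In that case (\ref{Wall2}) follows from $X\ge I-C\eps^2$.

Now let $|\ln\L|\le1$, and put
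$$
U=\{v\cdot n\le-\ell\,,\ |v-\tfrac12\eps u|\le K-1\}\,.
$$
Outside $U$ we use (\ref{Conv}). Since $\eta(r_0)\le C\eps^2(1+|v|)^2(1+r_0)$, we have $\int_{U^c}\eta(r_0)d\varpi\le C\eps^2(\ell^2+\eps)$.

The map $v_\tau\mapsto\eps u-v_\tau$ preserves $U$ and exchanges $M$ with $M_u$. Therefore $\int_U(r_0-1)d\varpi=0$, and
$$
\int_U(r-r_0)\ln r\,d\varpi=\int_U(r-1)\ln r\,d\varpi-\int_U(r_0-1)\ln G\,d\varpi\,.
$$
On $U$ we have $|r_0-1|\le C\eps(1+|v|)\le\frac16$. Where $|\ln G|\le3$, we have $|\ln G|\le C\eps|g|$. Elsewhere $|\ln r|\ge2$, so that $|\ln G|\le3(r-1)\ln r$. Since $(r-1)\ln r\ge\eta(r)$, the integral over $U$ is at least $\frac12\int_U\eta(r)d\varpi-C\eps^2\theta$. Adding the two parts proves (\ref{Wall2}).
\end{proof}

\subsection{Proof of the upper bound}

\begin{Lem}\lb{L-Cross}
For $s\le t$, one has $\nu\big|\int_0^s\!\int_\Om\lla\phi_0\tilde Q\rra\big|\le C\cY$.
\end{Lem}

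\begin{proof}
Let $\phi=\phi_0\indc_{|v|\le K}$. Replacing $\phi_0$ with $\phi$ costs at most $C\nu\eps\int_0^t\|\tilde Q\|_\Om\le C\eps\sqrt Y$. Now $\lla\phi\tilde Q\rra=\la\phi(\sT g-R)\ra$, and Lemma \ref{L-Rem} handles $R$. Apply (\ref{Green}) with $f=g$. By (H2), $|\sT\phi|\le\fm$, so the interior terms are at most $C(t+\eps)\sqrt Y$.

On the boundary,
$$
\sqrt{2\pi}\la\phi g\,v\cdot n\ra=\int(\phi\circ\cR-\phi)\,g\,d\varpi+\int(\phi\circ\cR)\,(g\circ\cR-g)\,d\varpi\,.
$$
By (H2), the first integral is at most $C\theta$ in absolute value. For incoming $v$, we have $G=(1-\a)G\circ\cR+\a\L r_0$ with $\a\le\frac12$. Since $\beta'(z)=4(1+z)^{-2}$, this gives $|g\circ\cR-g|\le C\l(1+\L r_0)$. Finally, by Lemma \ref{L-Wall},
$$
\nu\l\int_0^t\!\!\int_{\d\Om}(1+\L)\le C\nu\l(t+\eps^2)+C\eps^2\int_0^t\cI\le C(\G^2t+\eps^2)\,.
$$
Conclude with Lemma \ref{L-Trace} and (\ref{Small}).
\end{proof}

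\begin{proof}[Proof of Theorem \ref{T-Rate}]
The collision symmetries give $\lla\de\phi_0\,\tilde Q\rra=-4\lla\phi_0\tilde Q\rra$. Hence
$$
\tfrac14\lla Q^2+\de\phi_0\,Q\rra=\tfrac14\|\tilde Q\|^2+\lla\phi_0\tilde Q\rra\,.
$$
With (\ref{Prod}) and (\ref{Stress}), this yields
$$
\cD+\eps^{-2}\int_\Om\grad u:\la AG\ra\ge\frac\nu4\|\tilde Q\|_\Om^2+\nu\int_\Om\lla\phi_0\tilde Q\rra-C\cE-C\nu\int_\Om h^{1/4}\|Q\|\,.
$$
By (\ref{Wall}), (\ref{Wall2}) and Lemma \ref{L-Trace}, and since $\l t\ell^2\le C\G^2t$,
$$
\int_0^s\!\!\int_{\d\Om}W\ge\tfrac14\int_0^s\cI-C\cY\,.
$$
The pressure term (\ref{Press}) is at most $C\eps\sqrt Y$. Insert these bounds, Lemma \ref{L-Cross} and $\nu Z\le C\cY$ into (\ref{RelEnt}). For $s\le t$, we find
$$
\cE(s)+\int_0^s\Big(\frac\nu4\|\tilde Q\|_\Om^2+\frac14\cI\Big)\le C\int_0^s\cE+C\cY\,.
$$
Gronwall's lemma gives $Y\le C\cY$, that is,
\be\lb{Main}
Y\le CY_1\,.
\ee
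\end{proof}

\subsection{Proof of the lower bounds}

Let $\sigma=\eps^{-2}\int v_\tau(v\cdot n)Fdv$ be the shear stress on the wall. Let $\varphi$ be a $C^1$ field, tangent to $\d\Om$ and vanishing at times $0$ and $t$. Multiplying (\ref{Boltz}) by $\eps^{-2}c\cdot\varphi$ gives
\be\lb{Mom}
\int_0^t\!\!\int_{\d\Om}\sigma\cdot\varphi-\eps^{-2}\int_0^t\!\!\int_\Om\grad\varphi:\la c\otimes c\,G\ra=\int_0^t\!\!\int_\Om(j\cdot\Phi+\rho\,\varphi\cdot\grad p)\,,
\ee
where $\Phi_i=\d_t\varphi_i+u\cdot\grad\varphi_i-\varphi\cdot\d_iu$.

\begin{proof}[Proof of Theorem \ref{T-Low}(a)]
Take $t=t_\eps$, with $t_0\le\min(1,T)$. Then $a^2\le\G\to0$ and $\ell\to0$. By (\ref{Main}), $Y\le CY_*=o(\G t)$.

We first identify the shear stress. By (\ref{Jump}),
$$
\sigma=\bar\l\L\Big(u+\eps^{-1}\int v_\tau(r-1)d\varpi\Big)\,.
$$
By Young's inequality, the last integral is $O(I+\sqrt I)$. By (\ref{Flux}) and Lemma \ref{L-Trace},
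$$
\l\int_0^t\!\!\int_{\d\Om}|\L-1|\le C\big(Y+\sqrt{\G tY}\big)=o(\G t)\,.
$$
Using $\int_0^t\cI\le Y$ and the Cauchy-Schwarz inequality, we conclude that
\be\lb{Shear}
\int_0^t\!\!\int_{\d\Om}\Big|\sigma-\frac\l{\sqrt{2\pi}}u\Big|=o(\G t)\,.
\ee

Choose a smooth field $e$, tangent to $\d\Om$, whose scalar product with the field in (\ref{Nondeg}) has positive integral over $\d\Om$. By continuity, if $t_0$ is small, there is $c_0>0$ such that, for small $\eps$,
$$
\int_{\d\Om}e\cdot\Big(\frac\l{\sqrt{2\pi}}u+\nu\mu\Si(u)n\Big)\ge c_0\G\quad\hbox{ on }[0,t_0]\,.
$$
Let $\zeta\in C_c^\infty([0,1))$ with $\zeta(0)=1$, and let $0\le\psi\in C_c^\infty(0,1)$ have integral $1$. Extend $n$ by $-\grad d$. For a constant $L\ge1$, we use Kato's corrector \cite{Ka}:
$$
\varphi_i(s,x)=\psi(s/t)\sum_m\d_m\Big(d\,\zeta\Big(\frac d{L\ell}\Big)(e_mn_i-e_in_m)\Big)\,.
$$
This field is divergence-free, equals $\psi(s/t)e$ on $\d\Om$, and is supported in $\{d\le L\ell\}$. Since $u\cdot\grad d=O(d)$, we have $|\varphi|\le C$, $|\grad\varphi|\le C/(L\ell)$ and $|\Phi|\le C/t$, with $C$ independent of $L$.

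In (\ref{Mom}) we may replace $c\otimes c$ with $A$, and $\rho$ with $\rho-1$. The pressure term is then $O(t\eps\sqrt Y)=o(\G t)$. By (\ref{Stress}),
$$
\eps^{-2}\la AG\ra=-\nu\mu\Si(u)+O\big(\nu\|\tilde Q\|+\eps^{-2}h+\nu h^{1/4}\|Q\|\big)\,.
$$
We integrate the three errors against $|\grad\varphi|$. Using (\ref{QZ}), $\nu t=\ell^2$, $\eps^2\le CY_*$ and $\G t\le\nu$, they are bounded respectively by
$$
C\sqrt{\frac{\ell Y}L}\le\frac{C\G t}{\sqrt L}\,,\qquad\frac{CtY}{L\ell}\le\frac{C\G t}L\,,\qquad\frac{C\nu Z}{L\ell}\le C\big(Y_*+\ell\sqrt{Y_*}\big)=o(\G t)\,.
$$
Also $\int_\Om\grad\varphi:\Si(u)=\int_{\d\Om}\varphi\cdot\Si(u)n+O(L\ell)$. Fix $L$ large. Then (\ref{Mom}) and (\ref{Shear}) give, for small $\eps$,
$$
\int_0^t\!\!\int_\Om j\cdot\Phi\ge\tfrac12c_0\G t\,.
$$
This inequality is linear in $F^k$ and passes to the limit $F$. Apply (\ref{Young}) to $F$ with the field $\kappa at\Phi$, where $0<\kappa\le1$, and average in time:
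$$
\tfrac12c_0\kappa Y_*\le\sup_{[0,t]}\cE+C\kappa^2LY_*\,.
$$
A small $\kappa$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Low}(b)]
Take $t=T$ and $\varphi\in C_c^\infty((0,T)\times\Om)$ with $\iint\varphi\cdot\grad p\ne0$. By (\ref{FirstRate}) and (\ref{Stress}), both $j$ and $\eps^{-2}\la AG\ra$ tend to $0$ in $L^1$. Hence (\ref{Mom}) gives
$$
\frac1{N\eps^2}\int_0^T\!\!\int_\Om\Div\varphi\,\la|c|^2(G-1)\ra=-\int_0^T\!\!\int_\Om\varphi\cdot\grad p+o(1)\,.
$$
By (\ref{Tail}), the energy lost at large velocities as $k\to\infty$ is at most $\frac52\limsup_k\iint h=o(\eps^2)$. So this relation also holds for $F$. By Lemma \ref{L-Stress}(a), its left side is at most $C\eps^{-1}\sup\sqrt\cE$ in absolute value.
\end{proof}

\section{Failure of the Euler Limit at Critical Accommodation}\lb{S-Fib}

Let $N=3$. Define $\ell$ now by $1/\ell=\lceil1/\nu\rceil$, so that $\nu/2\le\ell\le\nu$. Let
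$$
\Om_\eps=\{x\in\bT^3\,|\,\varrho(x)>\ell^2\}\,,\qquad\varrho(x)=\Dist\big((x_1,x_2),\ell\bZ^2\big)\,.
$$
This is the unit torus with thin parallel fibers removed. Its volume tends to $1$ and its boundary has area $2\pi$. The uniform stream $u=e_3$ solves (\ref{Euler}) in $\Om_\eps$. That small obstacles can create a friction in the bulk is a familiar idea in homogenization \cite{CM}.

\begin{Thm}\lb{T-Fib}
Let $T>0$, $\eps^2\le\nu\to0$, and let $F$ be admissible solutions in $\Om_\eps$ with $F^{in}=M_{e_3}$.

\noindent
(a) If $\liminf\a/\eps>0$, then
$$
\liminf_{\eps\to0}\int_0^T\!\!\int_{\Om_\eps}(1-u_\eps\cdot e_3)\,dxdt>0\,.
$$

\noindent
(b) If $\nu\ge\eps$ and $\a=o(\eps)$, then $\sup_{[0,T]}\cE_{e_3}\to0$.

In particular, for $\nu=\eps^q$ with $0<q\le1$, the Euler limit holds if and only if $\a=o(\eps)$.
\end{Thm}

\begin{proof}
For (b), choose $\xi$ radial and supported in $\{\varrho\le2\ell^2\}$, with $|\grad\xi|\le C\ell^{-2}$. Then (\ref{Geom}) is bounded, and Theorem \ref{T-Eul}(b) applies.

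For (a), take $w=e_3$ and assume that $\l\ge\l_0>0$. By (\ref{Shift}), (\ref{RelEnt}) with $w=0$, and the conservation of mass,
$$
J(t):=\int_{\Om_\eps}(1-u_\eps\cdot e_3)=\cE(t)+\int_0^t\Big(\cD+\int_{\d\Om_\eps}W_0\Big)\,.
$$
Let $\bar J=\frac1T\int_0^TJ$, which is linear in $F^k$. Then
\be\lb{Budget}
\int_0^{T/2}\Big(\cE+\cD+\int_{\d\Om_\eps}W_0\Big)\le C\bar J\,.
\ee

We estimate the outgoing trace of $g=\beta(G)/\eps$. Let $B=\{v_1^2+v_2^2\ge1,\ |v|\le2\}$. Let $s(x,v)$ be the first time at which the ray issued from $x$ with velocity $v$ meets a fiber. Put
$$
\phi=\indc_B(v)\,\zeta(s/\ell)\,,
$$
where $\zeta$ is smooth and nonincreasing, equal to $1$ on $[0,\frac1{10}]$ and to $0$ on $[\frac15,\infty)$. On $\d\Om_\eps$, $\phi=\indc_B$ for outgoing velocities. For incoming velocities $\phi=0$, since the fibers are convex and more than $2\ell/5$ apart. Along rays, $\sT\phi=-\indc_B\,\zeta'(s/\ell)/\ell$. Formula (\ref{Green}) holds for this $\phi$, by integration along characteristics.

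Only the nearest fiber can be reached within the support of $\phi$, and it is seen under an angle $O(\ell^2/\varrho)$. Hence
$$
\la\phi\ra\le C\ell^2/\varrho\le C\,,\qquad\int_{\Om_\eps}\la\phi\ra\le C\ell\,,\qquad\la\indc_{\sT\phi\ne0}\ra\le C\ell\,.
$$
The last bound uses the fact that $\varrho\ge\ell/20$ on the support of $\sT\phi$.

Formula (\ref{Renorm}) has no last term here. With Lemma \ref{L-Stress}(a) and $\eps^2\le\nu$, it gives
$$
\int_{\Om_\eps}\la\phi|\sT g|\ra\le C\|Q\|_{\Om_\eps}\Big(\int_{\Om_\eps}\la\phi\ra(1+h)\Big)^{1/2}+C\eps^2\cD\le C(\sqrt\cD+\cD)\,.
$$
Next write $|g|\le C\eps^{-1}(|\Pi\g|+|\g-\Pi\g|)$. By Lemma \ref{L-Stress}(b),
$$
\int_{\Om_\eps}\la|g|\,|\sT\phi|\ra\le\frac C{\eps\ell}\int_{\Om_\eps}\Big(\ell\sqrt h+\sqrt\ell\,(\eps^2\nu\|Q\|+h)\Big)\le C(\sqrt\cE+\sqrt\cD+\cE)\,.
$$
Thus (\ref{Green}) with $f=|g|$, together with (\ref{Budget}), yields
\be\lb{FibTrace}
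\int_0^{T/2}\!\!\int_{\d\Om_\eps}\la\indc_B(v\cdot n)_+|g|\ra\le C\big(\sqrt{\bar J}+\bar J+\eps\big)\,.
\ee

On the other hand, $\ln(\L M/M_{e_3})=\ln\L+\frac12\eps^2-\eps v_3$. Whatever the value of $\L$, this is at least $\eps/2$ in absolute value on one of the sets $\{\pm v_3\ge\frac12\}$. Therefore
$$
\la\indc_B(v\cdot n)_+|\beta(\L M/M_{e_3})|\ra\ge\eps/C\,.
$$
Since $z\mapsto\beta(z^2)$ is Lipschitz, (\ref{DG}) gives
$$
1\le C\la\indc_B(v\cdot n)_+|g|\ra+C\sqrt{W_0/\l}\,.
$$
Integrate this over $(0,T/2)\times\d\Om_\eps$, and use (\ref{Budget}) and (\ref{FibTrace}):
$$
1\le C\Big(\sqrt{\bar J}+\bar J+\eps+\sqrt{\bar J/\l_0}\Big)\,.
$$
Hence $\bar J$ is bounded below independently of $k$ and of small $\eps$.
\end{proof}

\section{Conclusion and final remarks}

Theorems \ref{T-Rate} and \ref{T-Low} show that finite entropy solutions depart from the Euler flow, at least initially, at the rate of a laminar layer of thickness $\sqrt{\nu t}$ and amplitude $\G\sqrt{t/\nu}$. For the approximating solutions, (\ref{Shear}) recovers the slip coefficient $\a/(\sqrt{2\pi}\,\eps)$ computed formally in \cite{BGP}.

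The results have the following limits.

\begin{itemize}
\item Theorem \ref{T-Fib} shows that no condition weaker than $\a=o(\eps)$ can give the Euler limit uniformly over the domains for which (\ref{Geom}) is bounded. Its domains depend on $\eps$. We have not decided whether the limit can fail in a fixed smooth domain when $\liminf\a/\eps>0$.

\item When $\a\gg\eps\nu$, the lower bound matches the upper bound only up to times of order $\nu/\G$. Beyond this time, our estimate of the Reynolds stress in the layer is no longer smaller than the wall friction.

\item The solutions are limits of regular solutions. We make no claim about renormalized solutions that do not arise in this way.

\item As in \cite{SR1,BGP}, the initial data carry no temperature fluctuation or acoustic wave at order $\eps$. These are treated in \cite{SR2} under an additional bound on the solution.
\end{itemize}

\end{document}
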